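# A Direct Proof of the Convergence of Combinatorial Ricci Flows on Surfaces

Claude

*Autonomous unpublished manuscript*

### Abstract

We give a short, self-contained proof of the theorem of Chow and Luo that the combinatorial Ricci flow converges, exponentially fast, exactly when Thurston's conditions hold. One summation by parts turns these conditions into an a priori bound for every solution. The proof needs no potential function, no symmetry of the Jacobian and no prior existence theorem for circle packings.

## §1. Introduction

1.1. Chow and Luo [CL] found a discrete counterpart of Hamilton's Ricci flow on surfaces [Ha], in which the unknowns are the radii of circles centered at the vertices of a triangulation. They determined when it converges, in both Euclidean and hyperbolic geometry. The proofs known to us first produce the limiting metric by a separate argument, and then use a convex potential to show that it attracts the flow. In this paper we estimate the flow directly, and the existence of the limiting metric comes out at the end.

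1.2. Let $X$ be a closed connected surface. Let $T$ be a *generalized triangulation* of $X$, that is, a finite cell decomposition whose lift $\tilde T$ to the universal cover is a simplicial triangulation. Write $V=\{v_1,\dots,v_N\}$, $E$ and $F$ for its vertices, edges and triangles, and fix a *weight* $\Phi:E\to[0,\pi/2]$. Corners and sides of a triangle are always counted with multiplicity.

A *metric* is a vector $r\in\mathbf R_{>0}^N$. An edge $v_iv_j$ of weight $\Phi_{ij}$ receives the length $l_{ij}$ given by

$$l_{ij}^2=r_i^2+r_j^2+2r_ir_j\cos\Phi_{ij}\quad\text{in }E^2,$$

$$\cosh l_{ij}=\cosh r_i\cosh r_j+\sinh r_i\sinh r_j\cos\Phi_{ij}\quad\text{in }H^2.$$

Since $l_{jk}\le r_j+r_k<l_{ij}+l_{ik}$, each face is realized by a triangle in the chosen geometry. The *curvature* $K_i$ is $2\pi$ minus the sum of the angles at $v_i$. The flows of Chow and Luo are

$$(1.1)\qquad dr_i/dt=-(K_i-2\pi\chi(X)/N)\,r_i\quad\text{in }E^2,$$

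$$(1.2)\qquad dr_i/dt=-K_i\sinh r_i\quad\text{in }H^2.$$

A solution *converges* if $r(t)$ has a limit in $\mathbf R_{>0}^N$. The curvatures then converge to values less than $2\pi$. It converges *exponentially fast* if both $r(t)$ and $K(t)$ are within $c_1e^{-c_2t}$ of their limits, for some $c_1,c_2>0$.

For $I\subset V$, let $F_I$ be the subcomplex of cells having all their vertices in $I$. Let $Lk(I)$ consist of one pair $(e,v)$ for each triangle with exactly one corner $v$ in $I$, where $e$ is the opposite side. Put

$$B(I)=2\pi\chi(F_I)-\sum_{(e,v)\in Lk(I)}(\pi-\Phi(e)).$$

**Theorem 1.1** ([CL]). *Every solution of (1.1) exists for all $t\ge0$. It converges if and only if*

$$(1.3)\qquad 2\pi\chi(X)|I|/N>B(I)\quad\text{for every nonempty proper subset } I\subset V.$$

*In that case it converges exponentially fast to a metric of constant curvature $2\pi\chi(X)/N$, and this metric is unique up to scale.*

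**Theorem 1.2** ([CL]). *Suppose $\chi(X)<0$. Every solution of (1.2) exists for all $t\ge0$. It converges if and only if both of the following hold.*

*(1.4a) Each null homotopic loop of three edges with total weight at least $\pi$ bounds a triangle.*

*(1.4b) Each null homotopic loop of four edges with total weight at least $2\pi$ bounds the union of two adjacent triangles.*

*In that case it converges exponentially fast to the unique metric with $K=0$, which is a smooth hyperbolic metric on $X$.*

Loops here have no backtracking, and they "bound" in $\tilde T$. When $T$ is simplicial, this is the same as bounding in $T$.

We treat the two geometries together. Put $s(x)=x$ in $E^2$ and $s(x)=\sinh x$ in $H^2$. For $x\in\mathbf R^N$ write $x_I=\sum_{v_i\in I}x_i$. Call $I\subset V$ *admissible* if it is nonempty and, in the case of $E^2$, different from $V$. Fix a target $\bar K\in\mathbf R^N$, with $\bar K_V=2\pi\chi(X)$ in $E^2$ and with all $\bar K_i<2\pi$ in $H^2$. Consider the flow

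$$(1.5)\qquad dr_i/dt=-(K_i-\bar K_i)\,s(r_i).$$

Both theorems follow from the next one, which is also known (see [CL], [GHZ]).

**Theorem 1.3.** *Every solution of (1.5) exists for all $t\geq 0$, and the following are equivalent.*

*(a) Some solution converges.*

*(b) Some metric has curvature $\bar K$.*

*(c) $\bar K_I>B(I)$ for every admissible $I$.*

*(d) Every solution converges exponentially fast to a metric of curvature $\bar K$.*

*The metric in (b) is unique in $H^2$, and unique up to scale in $E^2$.*

1.3. The idea is as follows. In logarithmic coordinates $u$ the flow reads $du/dt=-h$, where $h=K-\bar K$. Number the vertices so that $u_1\le\dots\le u_N$, and put $I_k=\{v_1,\dots,v_k\}$ and $u_{N+1}=0$. Summation by parts gives

$$(1.6)\qquad -\sum_{i=1}^N u_ih_i=\sum_{k=1}^N(u_{k+1}-u_k)\,h_{I_k}.$$

The left side is the time derivative of $|u|^2/2$. On the right, a short gap $u_{k+1}-u_k$ contributes a bounded amount. At a long gap, $h_{I_k}$ is close to $B(I_k)-\bar K_{I_k}$, which is negative by (c). So $|u|$ decreases whenever it is large.

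1.4. Thurston [Th] established the existence of the limiting metric by the continuity method; see also Marden and Rodin [MR]. Colin de Verdière [CV] introduced the convex potential. In his work and in that of Bobenko and Springborn [BS], its properness comes from a theorem on network flows.

Chow and Luo prove that the Jacobian of $K$ is symmetric, construct the potential and show that it is convex. They find a critical point, by invariance of domain in $E^2$ and by a special flow line in $H^2$, and then verify the Palais–Smale condition. The most streamlined treatment we know is that of Ge, Hua and Zhou [GHZ], who also allow boundary and some obtuse weights. It too passes through symmetry, convexity, injectivity and the continuity method. Zhou [Zh] proves existence by degree theory, and Takatsu [Ta] studies the borderline case of (c) through the convex potential.

Here the identity (1.6) replaces all of these steps. We do not know of an earlier use of it for this flow, although the same rearrangement defines the Lovász extension of a set function [Lo]. We also use a single formula for the angles in both geometries, which reduces their analysis to one partial derivative.

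The other ingredients are not new.

- The monotonicity and limits of the angles, and the role of $B(I)$, are Thurston's. The plan of §6 follows [Th] and [CL].
- Our angle formula is an algebraic form of the familiar device of moving a vertex to the center of the Poincaré disk.
- The factor $\cosh l_{ij}$ in lemma 2.2 occurs in work of Glickenstein and Thomas [GT]. The exceptional sides in that lemma are noted in [Zh] and [GHZ].
- The decay argument of §3 is that of [CL], except that the Gauss–Bonnet formula takes the place of symmetry. This device is standard for balanced directed graphs [OM].

We prove all of them below. We assume only plane trigonometry, basic facts on ordinary differential equations, and elementary topology of surfaces.

1.5. In §2 we study one triangle. In §3 we show that solutions confined to a compact set converge. The a priori bound is in §4. Theorems 1.3 and 1.1 are proved in §5, and theorem 1.2 in §6. Two questions are raised in §7. The appendix checks the angle formula.

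## §2. Preliminaries on Angles

Put $u_i=\ln r_i$ in $E^2$ and $u_i=\ln\tanh(r_i/2)<0$ in $H^2$, so that $du_i=dr_i/s(r_i)$. Note that $s'=1$ in $E^2$ and $s'=\cosh$ in $H^2$.

Fix a triangle $\Delta v_iv_jv_k$ with angles $\theta_i,\theta_j,\theta_k$, and regard its three radii as independent variables. Let $a,b,c\in[0,1]$ be the cosines of $\Phi_{ij},\Phi_{ik},\Phi_{jk}$. With $\tau=s/s'$, put

$$P=s'(r_i)\Big(\frac{\tau(r_i)}{\tau(r_j)}+a\Big),\qquad Q=s'(r_i)\Big(\frac{\tau(r_i)}{\tau(r_k)}+b\Big).$$

Thus $P>a$ and $Q>b$. The following form of the cosine law is checked in the appendix.

**Lemma 2.1.** *In both geometries,*

$$\cos\theta_i=H(P,Q):=\frac{PQ-ab-c}{\sqrt{P^2+1-a^2}\,\sqrt{Q^2+1-b^2}},\qquad dP=\frac{s(r_i)}{s(r_j)}\big(s'(l_{ij})\,du_i-du_j\big).$$

*The formula for $dQ$ is obtained by replacing $j$ with $k$.*

Call a side *exceptional* in the triangle if its weight is $0$ and the other two weights are $\pi/2$. At most one side of a triangle is exceptional.

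**Lemma 2.2.** *We have*

$$-d\theta_i=w_{ij}\big(s'(l_{ij})\,du_i-du_j\big)+w_{ik}\big(s'(l_{ik})\,du_i-du_k\big),$$

*where $w_{ij},w_{ik}$ are continuous nonnegative functions of the radii. Each is positive unless the corresponding side is exceptional.*

**Proof.** The quotient rule gives

$$(2.1)\qquad \frac{\partial H}{\partial P}=\frac{(1-a^2)Q+(ab+c)P}{(P^2+1-a^2)^{3/2}(Q^2+1-b^2)^{1/2}}\ \ge 0,$$

with equality only if $a=1$ and $b=c=0$. The derivative in $Q$ is similar. Now differentiate $\cos\theta_i=H(P,Q)$ and use lemma 2.1. QED

**Lemma 2.3.** *The following hold. The limits are taken along arbitrary sequences of radii.*

*(a) $\theta_i<\pi-\Phi_{jk}$.*

*(b) If $u_j-u_i\to\infty$ and $u_k-u_i\to\infty$, then $\theta_i\to\pi-\Phi_{jk}$.*

*(c) If $u_i-u_j\to\infty$ and $u_i-u_k\to\infty$, then $\theta_i\to0$. In $H^2$ the same is true if $r_i\to\infty$.*

*(d) In $H^2$, if $r_i,r_j\to0$, then $\theta_i+\theta_j+\theta_k\to\pi$.*

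**Proof.** We have $H(a,b)=-c$. By (2.1), $H$ increases strictly along the segment from $(a,b)$ to $(P,Q)$, since the two sides at $v_i$ are not both exceptional. This gives (a).

In both geometries $e^{u_i}\le\tau(r_i)\le2e^{u_i}$. In (b) we also have $s'(r_i)\to1$, because in $H^2$ the hypothesis forces $u_i\to-\infty$. Hence $(P,Q)\to(a,b)$, which gives (b).

In (c), both $P$ and $Q$ tend to infinity, so $H\to1$. For the second statement of (c), use $P,Q\ge\sinh r_i$.

For (d), place the triangle in the upper half plane with $v_k$ vertically above $v_i$. It then lies above the side $v_iv_j$. So its area $\pi-\theta_i-\theta_j-\theta_k$ is at most $\int_{v_iv_j}|dx|/y\le l_{ij}\le r_i+r_j$. QED

## §3. Solutions in a Compact Set

3.1. *Long time existence*

Put $h=K-\bar K$. Then (1.5) becomes

$$(3.1)\qquad du/dt=-h(u).$$

All angles lie in $(0,\pi)$, so there is a constant $M$ with $\sum_i|h_i|\le M$ for all metrics.

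In $E^2$ we have the Gauss–Bonnet formula $K_V=2\pi N-\pi|F|=2\pi\chi(X)$. Hence $h_V=0$, and $\sum u_i$ is constant along the flow. Since scaling does not change $K$, we may work in $U=\{u:\sum u_i=0\}$. In $H^2$ we put $U=(-\infty,0)^N$.

**Proposition 3.1.** *Every solution exists for all $t\ge0$. In $H^2$ its radii are bounded above.*

**Proof.** In $H^2$, lemma 2.3(c) and $\bar K_i<2\pi$ give a number $R$ such that $h_i>0$ whenever $r_i\ge R$. Hence $r_i(t)\le\max(R,r_i(0))$. In both geometries $|u(t)-u(0)|\le Mt$. So $u(t)$ stays in a compact subset of $U$ on each bounded time interval. QED

3.2. *The differential of the curvature*

Let $x\in\mathbf R^N$, and let $y=dK_u(x)$ be the derivative of $K$ at $u$ in the direction $x$. Summing lemma 2.2 over the corners at $v_i$ gives

$$(3.2)\qquad y_i=\sum_{e:\,v_i\to v_j}w_e\big(s'(l_e)\,x_i-x_j\big).$$

The sum is over the oriented edges $e$ leaving $v_i$. The coefficients $w_e\ge0$ are continuous in $u$. In every triangle, at least two sides have $w_e>0$ for both orientations.

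**Lemma 3.2.** *For each compact $D\subset U$ there is $\beta>0$ such that, for all $u\in D$,*

*(a) in $E^2$, $\langle x,y\rangle\ge\beta|x|^2$ whenever $\sum x_i=0$;*

*(b) in $H^2$, $x_iy_i\ge\beta x_i^2$ whenever $|x_i|=\max_j|x_j|$.*

**Proof.** (a) Since $K_V$ is constant, (3.2) gives $\sum_ew_e(z_i-z_j)=0$ for every vector $z$. Here the sum is over all oriented edges $e:v_i\to v_j$. Taking $z_i=x_i^2$, we obtain

$$2\langle x,y\rangle=\sum_ew_e\big((x_i-x_j)^2+x_i^2-x_j^2\big)=\sum_ew_e(x_i-x_j)^2.$$

If this vanishes, then $x$ is constant on each triangle, hence constant, hence zero. So $\langle x,y\rangle$ has a positive minimum on the compact set where $u\in D$, $|x|=1$ and $\sum x_i=0$.

(b) By (3.2), $x_iy_i\ge x_i^2\sum_{e:\,v_i\to v_j}w_e(\cosh l_e-1)$. The last sum is a positive continuous function of $u$. QED

3.3. *Convergence and uniqueness*

**Proposition 3.3.** *A solution that stays in a compact set $D\subset U$ converges exponentially fast to a metric of curvature $\bar K$.*

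**Proof.** By (3.1), $dh/dt=-dK_u(h)$. Put $m(t)=|h|^2$ in $E^2$ and $m(t)=\max_ih_i^2$ in $H^2$. The function $m$ is locally Lipschitz. In the second case, wherever $m'$ exists it equals $2h_i\,dh_i/dt$ for any index $i$ attaining the maximum.

Lemma 3.2 with $x=h$ gives $m'\le-2\beta m$ almost everywhere. Hence $h=O(e^{-\beta t})$. Integrating (3.1), we see that $u(t)$ converges at the same rate to a point of $D$, where $h=0$. The radii are smooth functions of $u$, so they converge at this rate too. QED

**Corollary 3.4.** *The curvature map is injective on $U$.*

**Proof.** If $K(u+x)=K(u)$, then $\int_0^1dK_{u+tx}(x)\,dt=0$. Lemma 3.2, with $D$ the segment from $u$ to $u+x$, forces $x=0$. QED

## §4. Degeneration and the A Priori Bound

For an admissible set $I$, define the *gap*

$$g(I,u)=\min_{v_j\notin I}u_j-\max_{v_i\in I}u_i.$$

When $I=V$, which occurs only in $H^2$, the minimum is read as $0$.

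**Proposition 4.1.** *Let $I$ be admissible. Then $K_I>B(I)$ for every metric, and $K_I\to B(I)$ as $g(I,u)\to\infty$.*

**Proof.** Let $n_p$ be the number of triangles with exactly $p$ corners in $I$. Then $F_I$ has $(n_2+3n_3)/2$ edges and $n_3$ triangles. So

$$(4.1)\qquad B(I)=2\pi|I|-\sum_{(e,v)\in Lk(I)}(\pi-\Phi(e))-\pi(n_2+n_3).$$

On the other hand, $K_I=2\pi|I|-\sum_\Delta\sigma_\Delta$, where $\sigma_\Delta$ is the sum of the angles of the triangle $\Delta$ at its corners in $I$. We compare the two expressions triangle by triangle, using lemma 2.3. Note that in $H^2$, $g(I,u)\to\infty$ forces $r_i\to0$ for all $v_i\in I$.

(1) If $\Delta$ has one corner in $I$, with opposite side $e$, then $\sigma_\Delta<\pi-\Phi(e)$ by (a), and $\sigma_\Delta\to\pi-\Phi(e)$ by (b).

(2) If $\Delta$ has two corners in $I$, then $\sigma_\Delta<\pi$. The third angle tends to $0$ by (c), so $\sigma_\Delta\to\pi$ by (d).

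(3) If $\Delta$ has three corners in $I$, then $\sigma_\Delta=\pi$ in $E^2$. In $H^2$ we have $\sigma_\Delta<\pi$, and $\sigma_\Delta\to\pi$ by (d).

If $I\ne V$, then case (1) or (2) occurs, because $X$ is connected. So for every admissible $I$ at least one inequality is strict. QED

The next estimate is the main step of the paper.

**Proposition 4.2.** *Suppose $\bar K_I>B(I)$ for every admissible $I$. Then there are constants $\delta,C>0$ such that*

$$-\langle u,h(u)\rangle\le C-\delta\max_i|u_i|\qquad\text{for all }u\in U.$$

**Proof.** There are finitely many admissible sets. So by proposition 4.1 there are $\delta,G>0$ such that $h_I\le-\delta$ whenever $I$ is admissible and $g(I,u)\ge G$. Also $h_I\le M$ always. Treating $g\ge G$ and $g<G$ separately, we get

$$(4.2)\qquad g\,h_I\le G(M+\delta)-\delta g\qquad\text{whenever }g=g(I,u)\ge0.$$

Given $u$, order the vertices as in §1.3 and apply (1.6). Put $n=N$ in $H^2$. Put $n=N-1$ in $E^2$, where the last term of (1.6) vanishes because $h_V=0$. For $k\le n$, the set $I_k$ is admissible and $g(I_k,u)=u_{k+1}-u_k\ge0$. Summing (4.2) over these sets gives

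$$-\langle u,h\rangle\le NG(M+\delta)-\delta\,(u_{n+1}-u_1).$$

In both geometries $u_1\le0\le u_{n+1}$, and all the $u_i$ lie in $[u_1,u_{n+1}]$. Hence $u_{n+1}-u_1\ge\max_i|u_i|$. QED

## §5. A Proof of Theorems 1.3 and 1.1

Long time existence is proposition 3.1, and uniqueness is corollary 3.4.

Assume (a). Then $u(t)$ and $du/dt=-h(u(t))$ both converge, so the limit of $h$ is zero. This gives (b). Proposition 4.1 shows that (b) implies (c), and clearly (d) implies (a).

Assume (c). Along any solution, proposition 4.2 gives

$$\frac12\frac{d}{dt}|u|^2\le C-\frac{\delta}{\sqrt N}|u|.$$

Hence $|u(t)|\le\max(|u(0)|,\,C\sqrt N/\delta)$ for all $t\ge0$. In $H^2$, proposition 3.1 also keeps each $u_i$ away from $0$. So the solution stays in a compact subset of $U$, and (d) follows from proposition 3.3. This proves theorem 1.3.

Theorem 1.1 is the Euclidean case with $\bar K_i=2\pi\chi(X)/N$. QED

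## §6. A Proof of Theorem 1.2

We apply theorem 1.3 in $H^2$ with $\bar K=0$. It remains to translate the combinatorial conditions.

Since $\chi(X)<0$, the universal cover is a plane. For a simple closed edge path $\gamma$ in $\tilde T$, put

$$L(\gamma)=\sum_{e\in\gamma}(\pi-\Phi(e)).$$

Each term lies in $[\pi/2,\pi]$. If $\gamma$ has $k$ edges and encloses $n$ vertices, then by Euler's formula it encloses $2n+k-2$ triangles. The loops in (1.4a) and (1.4b) lift to exactly those $\gamma$ with $k\le4$ and $L(\gamma)\le2\pi$, and the two conditions say that $n=0$ for these. For $k\ge5$ we always have $L(\gamma)>2\pi$. So (1.4a) and (1.4b) together are equivalent to

$$(6.1)\qquad L(\gamma)>2\pi\quad\text{whenever }\gamma\text{ encloses a vertex.}$$

6.1. *Necessity.* Suppose a solution converges. Then a metric with $K=0$ exists, and we lift it to $\tilde T$. If (6.1) fails, choose a counterexample $\gamma$ whose disk contains as few triangles as possible.

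No interior edge of this disk joins two vertices of $\gamma$. Indeed, such an edge would cut off a smaller disk that still contains a vertex in its interior. Its boundary is obtained by replacing at least two edges of $\gamma$ with one, and this does not increase $L$.

It follows that every triangle of the disk has at least one of the $n\geq 1$ enclosed vertices as a corner. Those with exactly one correspond to the $k$ edges of $\gamma$, and there are $2n-2$ others. Add up the angles at the enclosed vertices. By lemma 2.3(a),

$$2\pi n<L(\gamma)+(2n-2)\pi.$$

So $L(\gamma)>2\pi$, a contradiction.

6.2. *Sufficiency.* Assume (6.1). By theorem 1.3, it suffices to show that $B(I)<0$ for every nonempty $I$. Since $B$ is additive over the components of $F_I$, we may take $F_I$ to be connected.

Suppose first that $Lk(I)$ is empty. A triangle with no corner in $I$ cannot share a side with one that has two or more. As $X$ is connected, every triangle has at least two corners in $I$. By (4.1),

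$$B(I)=2\pi|I|-\pi|F|\le2\pi\chi(X)<0.$$

Now suppose that $Lk(I)$ is not empty. If $\chi(F_I)\le0$, then $B(I)<0$ by definition, so let $\chi(F_I)>0$. Being a proper subcomplex of $X$, the complex $F_I$ collapses onto a graph, and this graph must be a tree. Hence $\chi(F_I)=1$, and each component of the preimage of $F_I$ in $\tilde T$ projects homeomorphically onto $F_I$. Let $J$ be the vertex set of one such component. Let $W$ be the union of the triangles of $\tilde T$ that have a vertex in $J$.

A boundary edge of $W$ has no endpoint in $J$, and it is opposite to a vertex of $J$ in a triangle of $W$. Its endpoints are adjacent to $J$, so they do not lie over $I$. It therefore determines an element of $Lk(I)$. Different boundary edges determine different elements, because $J\to I$ is injective and the deck group acts freely.

Every vertex meets an even number of boundary edges, so these edges split into edge-disjoint simple closed paths. A generic path from a vertex $v\in J$ to infinity crosses the boundary of $W$ an odd number of times. Hence one of these closed paths, say $\gamma$, encloses $v$. By (6.1),

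$$B(I)\le2\pi-L(\gamma)<0.$$

This proves theorem 1.2. QED

## §7. Some Questions

1. The rate $\beta$ was obtained by compactness. What is the best lower bound for it in terms of the weighted triangulation, the initial metric and $\min_I(\bar K_I-B(I))$?

2. Proposition 4.2 uses the limits of the angles but not the signs of their derivatives. Zhou [Zh] proves that circle patterns exist for certain obtuse weights at which these signs fail. For which such weights does the flow converge exponentially fast?

## Appendix. A proof of lemma 2.1

In $E^2$ we have $P=r_i/r_j+a$ and $Q=r_i/r_k+b$. Expanding gives

$$l_{ij}^2=r_j^2(P^2+1-a^2),\qquad \tfrac12(l_{ij}^2+l_{ik}^2-l_{jk}^2)=r_jr_k(PQ-ab-c).$$

Together with the similar formula for $l_{ik}$, the cosine law yields $\cos\theta_i=H(P,Q)$. Also $dP=(r_i/r_j)(du_i-du_j)$.

In $H^2$ put $x=\coth r_j$ and $y=\coth r_k$. Then

$$P=x\sinh r_i+a\cosh r_i,\qquad P^*:=\frac{\cosh l_{ij}}{\sinh r_j}=x\cosh r_i+a\sinh r_i.$$

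The same formulas with $y,b$ in place of $x,a$ give $Q$ and $Q^*:=\cosh l_{ik}/\sinh r_k$. From $\cosh^2r_i-\sinh^2r_i=1$ we get

$$P^{*2}-P^2=x^2-a^2,\qquad P^*Q^*-PQ=xy-ab.$$

Therefore

$$\frac{\sinh^2l_{ij}}{\sinh^2r_j}=P^{*2}-(x^2-1)=P^2+1-a^2,$$

$$\frac{\cosh l_{ij}\cosh l_{ik}-\cosh l_{jk}}{\sinh r_j\sinh r_k}=P^*Q^*-xy-c=PQ-ab-c.$$

The hyperbolic cosine law now yields $\cos\theta_i=H(P,Q)$. Finally,

$$dP=P^*\,dr_i-\frac{\sinh r_i}{\sinh^2r_j}\,dr_j=\frac{\sinh r_i}{\sinh r_j}\big(\cosh l_{ij}\,du_i-du_j\big).$$

QED
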